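\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Small mass forces uniqueness]{Small mass forces uniqueness: Keller--Segel steady states and mean field equations on arbitrary smooth domains in dimension $n\geq3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on every smooth bounded domain in $\mathbb{R}^n$ with $n\geq3$, all steady states of the Keller--Segel system with sufficiently small mass are constant. More generally, the mean field equation with small mass has exactly one classical solution on every compact Riemannian manifold, under Dirichlet or Neumann boundary conditions. The domain need not be star-shaped or symmetric, and no bound on the energy or the Morse index is assumed. In dimension two such results follow from the Brezis--Merle estimate, but in higher dimensions the equation is supercritical. The main step is to show that, if the mass first concentrates near a point at radius $\rho$, then the Dirichlet energy is at least of order $\log(1/\rho)$. A covering argument then bounds the energy by a small multiple of itself.
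\end{abstract}

\maketitle

\noindent{\small {\bf Keywords:} Keller--Segel system, mean field equation, supercritical growth, monotonicity formula, a priori estimates, uniqueness.

\noindent{\bf 2020 MSC} Primary: 35J61; Secondary: 35A02, 35B45, 35Q92.}

\section{Introduction}

\subsection{Mean field equations and the small mass problem}

The steady states of the Keller--Segel model of chemotaxis \cite{KS} in a smooth bounded domain $\Omega\subset\mathbb{R}^n$ solve
\begin{equation}\label{KS}
\begin{cases}
\nabla\cdot(\nabla\varrho-\varrho\nabla v)=0,\quad -\Delta v+\beta v=\varrho\geq0 & \text{in }\Omega,\\
\partial_\nu\varrho=\partial_\nu v=0 & \text{on }\partial\Omega,
\end{cases}
\qquad \int_\Omega\varrho=m,
\end{equation}
where $\beta>0$, and the mass $m>0$ is the quantity conserved by the evolution. Isothermal equilibria of self-gravitating particles \cite{BN}, and the mean field limit of point vortices when $n=2$ \cite{CLMP}, are described by
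\begin{equation}\label{MF}
-\Delta u=m\frac{e^u}{\int_\Omega e^u}\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
For small $m$ each problem has an obvious solution: the constant one for \eqref{KS}, and a solution close to zero for \eqref{MF}. The \emph{small mass problem} asks whether there is any other. In the language of chemotaxis, can an arbitrarily small population sustain a stationary pattern?

\medskip

For $n=2$ the answer is no. The estimate of Brezis and Merle \cite{BM} turns smallness of the mass into an $L^\infty$ bound, from which uniqueness follows. We refer to Senba and Suzuki \cite{SS} for \eqref{KS}, and to Suzuki \cite{Su} and Bartolucci and Lin \cite{BL} for uniqueness in \eqref{MF} throughout the range $m<8\pi$. Related rigidity theorems for large diffusion are due to Lin, Ni and Takagi \cite{LNT} for subcritical powers and to Seo \cite{Se} for an exponential nonlinearity.

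\medskip

For $n\geq3$ the exponential is supercritical, and several facts seem to point the other way. A concentration of radius $r$ costs only a mass of order $r^{n-2}$, so the free energy is unbounded from below for every $m>0$. The parabolic system in a ball has solutions of any prescribed mass that blow up in finite time (Winkler \cite{W}). The Brezis--Merle estimate itself fails, see Remark \ref{rem-BM}.

Two kinds of results are available in these dimensions. The first rests on Pohozaev's identity, and gives uniqueness for Dirichlet problems on \emph{star-shaped domains} or under related geometric restrictions; see Schaaf \cite{Sc} and Dolbeault and Sta\'nczy \cite{DS}. The second is the $\eps$-regularity theory for $-\Delta u=e^u$, developed by Da Lio \cite{DL} for $n=3$ and recently by Fu, Wang, Wang and Wu \cite{FWWW} in all dimensions. The result closest to ours is \cite[Theorem 6.5]{FWWW}, by which small mass implies interior regularity \emph{if the Dirichlet energy is bounded a priori}. Whether the energy bound can be dropped is asked in \cite[Question 6.12]{FWWW}. On a general domain no energy bound was available for \eqref{KS} or \eqref{MF}, and to our knowledge the small mass problem has remained open for every $n\geq3$.

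\subsection{A priori estimates and uniqueness on compact manifolds}

We solve this problem in the following setting. Let $(M,g)$ be a compact connected smooth Riemannian manifold of dimension $n\geq3$ with smooth, possibly empty, boundary. Let $\beta\geq0$ and let $K\in C^1(M)$ be positive. Consider the Neumann problem
\begin{equation}\label{N}
-\Delta u+\beta u=m\left(\frac{Ke^u}{\int_MKe^u}-\frac1{|M|}\right)\ \text{ in }M,\qquad \partial_\nu u=0\ \text{ on }\partial M,\qquad\int_Mu=0,
\end{equation}
and, if $\partial M\neq\emptyset$, the Dirichlet problem
\begin{equation}\label{D}
-\Delta u+\beta u=m\frac{Ke^u}{\int_MKe^u}\ \text{ in }M,\qquad u=0\ \text{ on }\partial M.
\end{equation}
A solution always means a function of class $C^2$ up to the boundary.

\begin{thm}\label{main}
Let $n\geq3$ and $|\nabla\log K|\leq\Lambda$. There are constants $m_0>0$ and $C>0$, depending only on $(M,g)$ and $\Lambda$, with the following property. For all $\beta\geq0$ and $0<m\leq m_0$, each of the problems \eqref{N} and \eqref{D} has exactly one solution, and it satisfies
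\begin{equation}\label{apriori}
\|u\|_{L^\infty(M)}\leq Cm.
\end{equation}
\end{thm}

Existence is elementary. The content of the theorem is that \emph{every} solution obeys \eqref{apriori}.

\begin{rem}\label{rem-BM}
In the plane, the Brezis--Merle argument uses only the inequalities $0\leq-\Delta u\leq e^u$ and the smallness of $\|\Delta u\|_{L^1}$. For $n\geq3$ this information is insufficient. Let $u_\delta$ vanish on the boundary of the unit ball and solve $-\Delta u_\delta=A\delta^{-2}\mathbf{1}_{\{|x|<\delta\}}$, with $A=6n(n-2)\log(1/\delta)$. For $|x|\leq\delta\leq\frac12$ we have $u_\delta\geq A(1-\delta^{n-2})/(n(n-2))\geq3\log(1/\delta)$. Thus $0\leq-\Delta u_\delta\leq e^{u_\delta}$ for small $\delta$, and $\|\Delta u_\delta\|_{L^1}\to0$, while $\max u_\delta\to\infty$.
\end{rem}

\begin{rem}
The mass has to be restricted. On a flat torus with $K\equiv1$, for instance, nonzero solutions of \eqref{N} depending on one variable bifurcate from $u=0$ as $m$ increases. We also point out that our proof uses the equation on all of $M$. It removes the energy bound for boundary value problems, but it does not answer the purely local Question 6.12 of \cite{FWWW}.
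\end{rem}

\subsection{Applications to the Keller--Segel, Gelfand and Kazdan--Warner problems}

\begin{cor}\label{cor-KS}
For every smooth bounded domain $\Omega\subset\mathbb{R}^n$, $n\geq3$, there is $m_0(\Omega)>0$ such that, for all $\beta>0$ and $0<m\leq m_0(\Omega)$, the only solution of \eqref{KS} is $\varrho\equiv m/|\Omega|$, $v\equiv m/(\beta|\Omega|)$.
\end{cor}

\begin{cor}\label{cor-G}
For every smooth bounded domain $\Omega\subset\mathbb{R}^n$, $n\geq3$, there is $m_0(\Omega)>0$ such that \eqref{MF} has exactly one solution for $0<m\leq m_0(\Omega)$. Moreover, whatever $\lambda>0$ is, every solution of the Gelfand problem $-\Delta u=\lambda e^u$, $u|_{\partial\Omega}=0$, other than the minimal one satisfies $\lambda\int_\Omega e^u>m_0(\Omega)$.
\end{cor}

\begin{cor}\label{cor-KW}
Let $M$ be closed, $n\geq3$, and let $K\in C^1(M)$ be positive. For all sufficiently small $\alpha>0$, the equation $-\Delta v+\alpha=Ke^v$ has exactly one solution.
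\end{cor}

In Corollary \ref{cor-KW}, existence goes back to Kazdan and Warner \cite{KW}.

\medskip

The proof compares two scale invariant quantities on shrinking concentric balls: the mass density $\theta(x,r)$ and the energy density $E(x,r)$, both normalized by $r^{n-2}$. Shrink the ball around $x$ until $\theta$ first reaches a small threshold $\eta$, say at radius $\rho$. A disjoint family of such balls satisfies $\sum\rho_i^{n-2}\leq m/\eta$. If $E$ were monotone in $r$, these balls would carry only a fraction $O(m/\eta)$ of the total energy, whereas the equation forces them to account for essentially all of it.

The monotonicity formula, however, has an error of size $\eta\log(1/\rho)$, and $\rho$ may be arbitrarily small. We control this error in Theorem \ref{depth}, which bounds $\log(1/\rho)$ by the total energy. Its proof is based on the following observation. In a region where no concentration occurs above the scale $a$, almost all the mass lies where $u>\log(1/a)$, and therefore $\theta\lesssim E/\log(1/a)$ at \emph{all} larger scales.

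Several ingredients are classical. The monotonicity formula is of the kind used for supercritical equations in \cite{P,DL,FWWW}. The use of such a formula to bound the energy on sets of small $(n-2)$-dimensional content is familiar from harmonic maps, see \cite{L}. Lemma \ref{exp} uses Hedberg's splitting of a Riesz potential \cite{H}.

\medskip

Section 2 contains the potential estimates and the monotonicity formula. In Section 3 we bound the depth of concentration. Theorem \ref{main} and its corollaries are proved in Section 4.

\medskip

The letter $C$ stands for positive constants depending only on $(M,g)$ and $\Lambda$. They never depend on $u$, $m$ or $\beta$.

\section{Potential estimates and the monotonicity formula}

\subsection{Densities and stopping radii}

Let $d$ be the intrinsic distance of $M$, and let $B_r(x)$ be the \emph{closed} ball in $M$. We have $|B_r(x)|\leq Cr^n$, and hence
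\begin{equation}\label{kernel}
\int_{B_r(x)}d(x,z)^{j-n}\dd z\leq Cr^j\qquad(r>0,\ j=1,2).
\end{equation}
Fix $r_0\in(0,e^{-4}]$, depending only on $(M,g)$, so small that the charts in the proof of Lemma \ref{mono} are available and that, for $r\leq r_0$,
\begin{equation}\label{poin}
|B_r(x)|\geq\frac{r^n}{C},\qquad\int_{B_{2r}(x)}|w-\bar w|^2\leq Cr^2\int_{B_{3r}(x)}|\nabla w|^2,
\end{equation}
where $\bar w$ is the mean of $w$ over $B_{2r}(x)$. The Poincar\'e inequality holds because, in an almost isometric chart that flattens the boundary, a convex set lies between $B_{2r}(x)$ and $B_{3r}(x)$.

Throughout Sections 2 and 3, $u$ is a solution of \eqref{N} or \eqref{D}. We normalize $\max K=1$, so that $\min K\geq1/C$, and write the equation as
\begin{equation}\label{eq}
-\Delta u+\beta u=f-c,\qquad f:=\frac{mKe^u}{\int_MKe^u},\qquad\int_Mf=m.
\end{equation}
Here $c=m/|M|$ for \eqref{N} and $c=0$ for \eqref{D}. In the second case $u\geq0$ by the maximum principle. In both cases Jensen's inequality gives $\int_Me^u\geq|M|$. We always take $m$ so small that $c\leq1$ and
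\begin{equation}\label{fu}
0<f\leq Cm\,e^u\leq e^u.
\end{equation}

\begin{defn}
Put $W:=\frac12(|\nabla u|^2+\beta u^2)$ and $\cE:=1+\int_MW$. The \emph{mass density} and the \emph{energy density} are
\[
\theta(x,r):=r^{2-n}\int_{B_r(x)}f,\qquad E(x,r):=r^{2-n}\int_{B_r(x)}W.
\]
For $\eta>0$, the \emph{stopping radius} at $x$ is $\rho_\eta(x):=\sup\{r>0:\theta(x,r)\geq\eta\}$, with $\sup\emptyset:=0$.
\end{defn}

Since the balls are closed, $\theta$ is upper semicontinuous, and right continuous in $r$. Moreover $\theta(x,r)\leq\min\{Cr^2\max f,\ mr^{2-n}\}$. Hence
\[
\mathcal{D}_\eta:=\{(x,r)\in M\times(0,\infty):\theta(x,r)\geq\eta\}
\]
is compact, and
\begin{equation}\label{stop}
\begin{gathered}
\rho_\eta(x)^{n-2}\leq m/\eta,\qquad\theta(x,r)\leq\eta\quad\text{for all }r>0\text{ with }r\geq\rho_\eta(x),\\
\theta(x,\rho_\eta(x))=\eta\quad\text{if }\rho_\eta(x)>0.
\end{gathered}
\end{equation}

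\subsection{Potential estimates}

Let $p_t$ be the Neumann or Dirichlet heat kernel of $M$, and let $p_\infty=1/|M|$ or $p_\infty=0$, respectively. We use the standard bounds $0\leq p_t\leq Ct^{-n/2}e^{-d^2/(Ct)}$ for $t\leq1$ and $|p_t-p_\infty|\leq Ce^{-t/C}$ for $t\geq1$ (see e.g. \cite{Da}). For the Green function $G:=\int_0^\infty e^{-\beta t}(p_t-p_\infty)\dd t$ they give, uniformly in $\beta\geq0$,
\begin{equation}\label{green}
u(x)=\int_MG(x,\xi)f(\xi)\dd\xi,\qquad|G(x,\xi)|\leq Cd(x,\xi)^{2-n}.
\end{equation}
For $a\geq0$ we introduce the truncated potential
\begin{equation}\label{Ua}
U_a(x):=\int_M\max\{d(x,\xi),a\}^{2-n}f(\xi)\dd\xi=(n-2)\int_a^\infty\theta(x,\tau)\frac{\dd\tau}{\tau}.
\end{equation}
For $r\leq r_0$, the mean of $d(\cdot,\xi)^{2-n}$ over $B_{2r}(y)$ is at most $C\max\{d(y,\xi),r\}^{2-n}$. This follows from \eqref{kernel} and \eqref{poin} if $d(y,\xi)\leq4r$, and from the triangle inequality otherwise. So there is $C_0\geq1$, depending only on $(M,g)$, such that
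\begin{equation}\label{C0}
|u|\leq C_0U_0,\qquad\frac1{|B_{2r}(y)|}\int_{B_{2r}(y)}|u|\leq C_0U_r(y)\quad(r\leq r_0).
\end{equation}
From now on we assume $C_0m\leq1$, and we fix
\[
\eps:=\frac1{4(n-2)C_0},\qquad\sigma(x):=\rho_\eps(x).
\]
Splitting the last integral in \eqref{Ua} at $\tau=1$, we obtain
\begin{equation}\label{log}
C_0U_a(x)\leq\frac14\log\frac1a+1\qquad\text{if }0<a\leq1\text{ and }\sigma(x)\leq a.
\end{equation}

\begin{lem}\label{exp}
Let $0<r\leq1$ and $0\leq\sigma(z)\leq a\leq r$. Then
\[
e^{2C_0U_a(z)}\leq C\left(\frac1r+J_r(z)\right),\qquad\text{where }J_r(z):=\int_{B_r(z)}d(z,\xi)^{1-n}f(\xi)\dd\xi.
\]
\end{lem}

\begin{proof}
Let $b:=(r^{-1}+J_r(z))^{-1}\in(0,r]$. If $b\leq a$, then $C_0U_a(z)\leq\frac14\log\frac1b+1$ by \eqref{log}. If $b>a$, then
\[
U_a(z)\leq U_b(z)+\int_{B_b(z)}d(z,\xi)^{2-n}f(\xi)\dd\xi\leq U_b(z)+bJ_r(z)\leq U_b(z)+1,
\]
and \eqref{log} applies to $U_b(z)$. In both cases $e^{2C_0U_a(z)}\leq Cb^{-1/2}\leq C/b$.
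\end{proof}

\begin{lem}\label{test}
Let $0<r\leq r_0$ and $\sigma(y)\leq r$, and let $\bar u$ be the mean of $u$ over $B_{2r}(y)$. Then
\[
|\bar u|\leq\frac12\log\frac1r,\qquad\int_{B_r(y)}(u-\bar u)^+f\leq Cr^{n-2}\left(E(y,3r)+r^4\right).
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{C0}, \eqref{log} and $r\leq e^{-4}$. Let $w:=(u-\bar u)^+$, and let $0\leq\zeta\leq1$ be a Lipschitz function with $\zeta=1$ on $B_r(y)$, $\zeta=0$ outside $B_{2r}(y)$ and $|\nabla\zeta|\leq1/r$. In the Dirichlet case $\bar u\geq0$, so $w$ vanishes on $\partial M$. Thus in both cases we may test \eqref{eq} with $\zeta w$, and we get
\[
\int_{B_r(y)}wf\leq\int_{B_{2r}(y)}\left(|\nabla u|^2+\frac1r|\nabla u|w+\beta|u|w+cw\right).
\]
We have $\int_{B_{2r}(y)}w^2\leq\int_{B_{2r}(y)}u^2$, so the third term contributes at most $\int_{B_{2r}(y)}\beta u^2$. For the other terms we use $cw\leq r^{-2}w^2+r^2$ and the bound $\int_{B_{2r}(y)}w^2\leq Cr^2\int_{B_{3r}(y)}|\nabla u|^2$ from \eqref{poin}. Altogether, the right side is at most $C\int_{B_{3r}(y)}W+Cr^{n+2}$.
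\end{proof}

\subsection{The monotonicity formula up to the boundary}

The next lemma is the only step of the a priori estimate in which $f$ has to be a multiple of $Ke^u$, rather than just satisfy \eqref{fu}.

\begin{lem}\label{mono}
For all $x\in M$ and $0<s\leq r\leq r_0$,
\[
E(x,s)\leq C\left(E(x,r)+\int_s^r\theta(x,\tau)\frac{\dd\tau}\tau+1\right).
\]
\end{lem}

\begin{proof}
We may assume $s\leq r/4$. By \eqref{eq}, the stress tensor $S:=\mathrm{d}u\otimes\mathrm{d}u-(W-f)g$ satisfies
\begin{equation}\label{divS}
\operatorname{div}S=(\Delta u-\beta u+f)\,\mathrm{d}u+f\,\mathrm{d}\log K=c\,\mathrm{d}u+f\,\mathrm{d}\log K.
\end{equation}

If $\partial M\neq\emptyset$, we extend $g$, $S$, $W$ and $f$ to the double of $M$ by reflection in Fermi coordinates. The extended metric is Lipschitz. The mixed normal--tangential components of $S$ are products of $\partial_\nu u$ with a tangential derivative of $u$, so they vanish on $\partial M$ under either boundary condition. The other components are even. Hence the extended tensor $S$ is Lipschitz as well.

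Using a finite atlas and an affine change of variables, we find coordinates $y$ on $\{|y|\leq r_0\}$, centered at $x$, with $g_{ij}(0)=\delta_{ij}$ and $|\partial g_{ij}|\leq C$. As $r_0$ is small, the set $\{|y|\leq\tau\}$ contains $B_{\tau/2}(x)$, and it is contained in the union of $B_{2\tau}(x)$ and its mirror image. Write $\omega:=\sqrt{\det g}$ and
\[
A(\tau):=\int_{|y|\leq\tau}W\omega\dd y,\qquad F(\tau):=\int_{|y|\leq\tau}f\omega\dd y.
\]
From \eqref{divS} and $|S|\leq C(W+f)$ we get $|\partial_i(\omega S^i_j)|\leq C(W+f+1)$ almost everywhere. Furthermore,
\[
S^i_i=|\nabla u|^2-nW+nf\leq-(n-2)W+nf,\qquad\sum_{i,j}S^i_j\frac{y^iy^j}{|y|^2}\geq-(1+C|y|)W,
\]
where the second inequality uses $|g^{ij}-\delta^{ij}|\leq C|y|$ and $f\geq0$. The divergence theorem for the vector field $\omega S^i_jy^j$ on $\{|y|\leq\tau\}$ therefore gives
\[
-(1+C\tau)\tau A'(\tau)\leq-(n-2)A(\tau)+nF(\tau)+C\tau\left(A(\tau)+F(\tau)+\tau^n\right).
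\]
It follows that $\tau A'\geq(n-2-C_1\tau)A-CF-C\tau^{n+1}$ for some constant $C_1$. Consequently,
\[
\left(e^{C_1\tau}\tau^{2-n}A(\tau)\right)'\geq-C\tau^{1-n}F(\tau)-C\tau^2\geq-C\frac{\theta(x,2\tau)}\tau-C.
\]
Integration over $2s\leq\tau\leq r/2$ proves the lemma.
\end{proof}

\section{The depth of concentration is bounded by the energy}

We begin by bounding the mass density by the energy density, with a logarithmic gain. In case (ii) below, the gain is determined by the scale $a$, which may be much smaller than the radius $r$ of the ball.

\begin{prop}\label{gap}
Let $0<a\leq r\leq r_0$ and $\sigma(y)\leq r$. Assume that either \emph{(i)} $a=r$, or \emph{(ii)} $\sigma\leq a$ on $B_r(y)$. Then
\begin{equation}\label{gap1}
\theta(y,r)\leq\frac{C\,E(y,3r)}{\log(1/a)}+Cr.
\end{equation}
In particular, for $0<r\leq r_0$,
\begin{equation}\label{gap2}
\theta(y,r)\leq Cr\qquad\text{if }\sigma\equiv0\text{ on }B_r(y).
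\end{equation}
\end{prop}

\begin{proof}
Write $B:=B_r(y)$ and $\ell:=\log(1/a)\geq\log(1/r)\geq4$. On $\{u>\ell\}$ we have $u-\bar u\geq\ell/2$ by the first estimate of Lemma \ref{test}. The second estimate then yields
\[
\int_{B\cap\{u>\ell\}}f\leq\frac{C}{\ell}\,r^{n-2}\left(E(y,3r)+r^4\right).
\]
So it suffices to show that
\begin{equation}\label{low}
\int_{B\cap\{u\leq\ell\}}f\leq Cr^{n-1}.
\end{equation}
Note that $f\leq1/a$ on $\{u\leq\ell\}$, by \eqref{fu}.

\medskip

\emph{Case (i).} The integral in \eqref{low} is at most $|B|/r\leq Cr^{n-1}$.

\medskip

\emph{Case (ii).} Let $V(z):=\int_{B_a(z)}d(z,\xi)^{2-n}f(\xi)\dd\xi$, so that $U_0\leq U_a+V$. Since $\sigma(y)\leq r$, we have $\int_{B_{2r}(y)}f\leq Cr^{n-2}$. Fubini's theorem and \eqref{kernel} give
\[
\int_BV\leq Ca^2r^{n-2},\qquad\int_BJ_r\leq Cr^{n-1}.
\]
By the first bound and Chebyshev's inequality,
\[
\int_{B\cap\{u\leq\ell,\ V>1\}}f\leq\frac1a\int_BV\leq Car^{n-2}\leq Cr^{n-1}.
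\]
On $B\cap\{V\leq1\}$, we infer from \eqref{fu}, \eqref{C0} and Lemma \ref{exp} that
\[
f\leq e^{C_0}e^{C_0U_a}\leq C\left(\frac1r+J_r\right).
\]
The integral of the right side over $B$ is at most $Cr^{n-1}$. This proves \eqref{low}, and hence \eqref{gap1}. Letting $a\to0$ in case (ii), we obtain \eqref{gap2}.
\end{proof}

We can now prove the key estimate. It involves a second threshold $\eta$, much smaller than $\eps$.

\begin{thm}\label{depth}
There are $\eta\in(0,\eps)$ and $m_1>0$, depending only on $(M,g)$ and $\Lambda$, such that the following holds if $m\leq m_1$. For every $x\in M$ with $\rho:=\rho_\eta(x)>0$, we have $15\rho\leq r_0$ and
\begin{equation}\label{depth1}
\log\frac1\rho\leq C\cE,\qquad E(x,15\rho)\leq C\cE.
\end{equation}
\end{thm}

\begin{proof}
Let $0<\eta<5^{2-n}\eps$. Its value is fixed in Step 3, and until then all constants are independent of $\eta$. By \eqref{stop}, we can choose $m_1$ in terms of $\eta$ so that
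\begin{equation}\label{small}
15\rho\leq r_0,\qquad C\rho<\eta,\qquad(3/2)^{1/\eta}\leq\rho^{-1/2},
\end{equation}
where $C$ is the constant in \eqref{gap2}. Since $\theta(x,\tau)\leq\eta$ for $\tau\geq\rho$ and $E(x,r_0)\leq C\cE$, Lemma \ref{mono} gives
\begin{equation}\label{top}
E(x,r)\leq C\left(\cE+\eta\log\frac1\rho\right)\qquad\text{for }\rho\leq r\leq r_0.
\end{equation}
Thus only the first inequality in \eqref{depth1} needs a proof.

\medskip

\emph{Step 1. Select a ball of density $\eps$ with no much larger such ball nearby.} If $z\in B_{4\rho}(x)$ and $\tau\geq\rho$, then $B_\tau(z)\subset B_{5\tau}(x)$, and so $\theta(z,\tau)\leq5^{n-2}\eta<\eps$. Hence
\[
\sigma\leq\rho\qquad\text{on }B_{4\rho}(x).
\]
On the other hand, $\sigma$ does not vanish identically on $B_\rho(x)$. Otherwise \eqref{gap2} would give $\eta=\theta(x,\rho)\leq C\rho$, contrary to \eqref{small}.

Let $(y,s)$ minimize the function
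\[
(z,\tau)\longmapsto d(x,z)-2\rho^{1-\eta}\tau^\eta
\]
on the nonempty compact set $\{(z,\tau)\in\mathcal{D}_\eps:z\in B_{4\rho}(x)\}$. Then $s=\sigma(y)\in(0,\rho]$ and $\theta(y,s)=\eps$. Put
\[
R:=\rho^{1-\eta}s^\eta\in[s,\rho],\qquad T:=\log\frac1s\geq\log\frac1\rho.
\]
The minimum is less than $\rho$, so $d(x,y)\leq\rho+2R\leq3\rho$ and $B_R(y)\subset B_{4\rho}(x)$. If $z\in B_R(y)$ and $\sigma(z)>0$, then $(z,\sigma(z))$ is a competitor, and minimality gives
\[
2\rho^{1-\eta}\sigma(z)^\eta\leq2R+d(x,z)-d(x,y)\leq3R.
\]
In view of \eqref{small}, we conclude that
\begin{equation}\label{near}
\sigma\leq(3/2)^{1/\eta}s\leq\sqrt s\qquad\text{on }B_R(y).
\end{equation}

\medskip

\emph{Step 2. Shrink the ball around $y$ from radius $R$ to radius $s$.} Let $\Phi(r):=E(y,3r)$. For $r\in[s,R]$ we apply Proposition \ref{gap} with $a=\min\{r,\sqrt s\}$. If $r\leq\sqrt s$, we are in case (i). Otherwise we are in case (ii), by \eqref{near}. Since $\log(1/a)\geq T/2$, we get
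\begin{equation}\label{thetaPhi}
\theta(y,r)\leq\frac CT\Phi(r)+Cr\qquad\text{for }s\leq r\leq R.
\end{equation}
For radii above $R$ we use $\theta(y,\tau)\leq\eps\leq1$, which gives
\[
\int_R^{3\rho}\theta(y,\tau)\frac{\dd\tau}\tau\leq\log3+\eta\log\frac\rho s\leq\log3+\eta T.
\]
Moreover, $\Phi(\rho)\leq2^{n-2}E(x,6\rho)\leq C(\cE+\eta T)$ by \eqref{top}. We insert these three bounds into Lemma \ref{mono}, applied at $y$ with the radii $3r$ and $3\rho$. The result is
\[
\Phi(r)\leq C(\cE+\eta T)+\frac CT\int_r^R\Phi(\tau)\frac{\dd\tau}\tau\qquad\text{for }s\leq r\leq R.
\]
In the variable $\log(1/r)$, the interval $[s,R]$ has length at most $T$. Gronwall's inequality therefore loses only a bounded factor:
\begin{equation}\label{Phis}
\Phi(s)\leq C(\cE+\eta T)\exp\left(\frac CT\log\frac Rs\right)\leq C(\cE+\eta T).
\end{equation}

\medskip

\emph{Step 3. Fix the threshold $\eta$.} Take $r=s$ in \eqref{thetaPhi}. Using \eqref{Phis} and $s\leq1/T\leq\cE/T$, we find
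\[
\eps=\theta(y,s)\leq C_*\left(\frac{\cE}T+\eta\right),
\]
with $C_*$ independent of $\eta$. We now fix $\eta<5^{2-n}\eps$ such that $C_*\eta\leq\eps/2$. Then $\log(1/\rho)\leq T\leq2C_*\cE/\eps$, as required.
\end{proof}

\section{The covering argument and proofs of Theorem \ref{main} and Corollaries \ref{cor-KS}--\ref{cor-KW}}

\subsection{Proof of Theorem \ref{main}}

Let $\eta$ and $m_1$ be given by Theorem \ref{depth}. As $\eta$ depends only on $(M,g)$ and $\Lambda$, the constants $C$ may now depend on it. Let $u$ be any solution with $m\leq m_1$. We will reduce the upper bound on $m$ finitely many times, always in terms of $(M,g)$ and $\Lambda$ alone.

\medskip

\emph{Step 1. Bound the energy.} Let $\Sigma:=\{x\in M:\rho_\eta(x)>0\}$. This set is compact, being the projection of $\mathcal{D}_\eta$. Testing \eqref{eq} with $u$, and noting that $c\int_Mu=0$ in both problems, we get
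\begin{equation}\label{energy}
2(\cE-1)=\int_Muf\leq\int_{M\setminus\Sigma}u^+f+\int_\Sigma u^+f.
\end{equation}

On $M\setminus\Sigma$ we have $\sigma=0$, because $\eta<\eps$. There \eqref{fu}, \eqref{C0} and Lemma \ref{exp}, with $a=0$ and $r=1$, give
\[
u^+f\leq Cm\,e^{2C_0U_0}\leq Cm(1+J_1).
\]
Since $\int_MJ_1\leq Cm$ by \eqref{kernel}, the first integral on the right of \eqref{energy} is at most $Cm$.

By Vitali's covering lemma, there are points $x_i\in\Sigma$, with radii $\rho_i:=\rho_\eta(x_i)$, such that the balls $B_{\rho_i}(x_i)$ are disjoint and the balls $B_{5\rho_i}(x_i)$ cover $\Sigma$. By \eqref{stop},
\begin{equation}\label{content}
\sum_i\rho_i^{n-2}=\frac1\eta\sum_i\int_{B_{\rho_i}(x_i)}f\leq\frac m\eta.
\end{equation}
Since $\sigma(x_i)\leq\rho_i$, Lemma \ref{test} applies with $y=x_i$ and $r=5\rho_i$. Using $u^+\leq(u-\bar u)^++|\bar u|$ and $\theta(x_i,5\rho_i)\leq\eta$, and then Theorem \ref{depth}, we obtain
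\[
\int_{B_{5\rho_i}(x_i)}u^+f\leq C\rho_i^{n-2}\left(E(x_i,15\rho_i)+1+\log\frac1{\rho_i}\right)\leq C\rho_i^{n-2}\cE.
\]
We sum over $i$ and use \eqref{content}. Then \eqref{energy} becomes $2(\cE-1)\leq Cm\cE$. The energy of a classical solution is finite, so $\cE\leq2$ as soon as $Cm\leq1$.

\medskip

\emph{Step 2. Exclude concentration.} If $x\in\Sigma$, then \eqref{stop}, Theorem \ref{depth} and Step 1 give
\[
\frac1{n-2}\log\frac\eta m\leq\log\frac1{\rho_\eta(x)}\leq C.
\]
This is impossible for small $m$. Hence $\Sigma=\emptyset$, and $\sigma\equiv0$ on $M$. By \eqref{gap2}, $\theta(y,r)\leq Cr$ for all $y\in M$ and $r\leq r_0$. For $r>r_0$ we have $\theta(y,r)\leq mr^{2-n}$. Thus $|u|\leq C$ by \eqref{Ua} and \eqref{C0}. Now \eqref{fu} and \eqref{green} yield
\begin{equation}\label{final}
\|f\|_{L^\infty(M)}\leq Cm,\qquad\|u\|_{L^\infty(M)}\leq Cm,
\end{equation}
which proves \eqref{apriori}.

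\medskip

\emph{Step 3. Deduce existence and uniqueness.} On the closed unit ball of $C(M)$, define
\[
\Psi(w)(x):=\frac{m}{\int_MKe^w}\int_MG(x,\xi)K(\xi)e^{w(\xi)}\dd\xi.
\]
By \eqref{green}, $\|\Psi(w)\|_{L^\infty}\leq Cm$, and $\Psi$ is Lipschitz with constant $Cm$. For small $m$ it is therefore a contraction of the unit ball into itself. Its fixed point belongs to $C^2(M)$ by elliptic regularity, and solves the problem. Conversely, by \eqref{final}, every solution lies in the unit ball when $m$ is small, and is a fixed point of $\Psi$. So the solution is unique. \qed

\subsection{Proofs of Corollaries \ref{cor-KS}--\ref{cor-KW}}

\begin{proof}[Proof of Corollary \ref{cor-KS}]
The first equation of \eqref{KS} reads $\nabla\cdot(e^v\nabla(\varrho e^{-v}))=0$. Testing it with $\varrho e^{-v}$ shows that $\varrho e^{-v}$ is constant, so $\varrho=me^v/\int_\Omega e^v$. The second equation gives $\beta\int_\Omega v=m$. Hence $u:=v-m/(\beta|\Omega|)$ solves \eqref{N} on $M=\overline\Omega$ with $K\equiv1$. The zero function solves the same problem, and Theorem \ref{main} gives $u\equiv0$.
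\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-G}]
The first assertion is Theorem \ref{main} for \eqref{D} with $\beta=0$ and $K\equiv1$. Let $u$ solve the Gelfand problem with $m:=\lambda\int_\Omega e^u\leq m_0$, and let $\underline u\leq u$ be the minimal solution. Then $u$ solves \eqref{MF}, and $\lambda e^u\leq Cm$ by \eqref{final}. Therefore
\[
0\leq-\Delta(u-\underline u)\leq\lambda e^u(u-\underline u)\leq Cm(u-\underline u).
\]
After decreasing $m_0$, the constant $Cm$ is smaller than the first Dirichlet eigenvalue of $\Omega$. This forces $u=\underline u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-KW}]
Put $m:=\alpha|M|$. Every solution $v$ satisfies $\int_MKe^v=m$. Subtracting the mean is thus a bijection from the set of these solutions onto the set of solutions of \eqref{N} with $\beta=0$. Its inverse is $u\mapsto u+\log\big(m/\int_MKe^u\big)$. Theorem \ref{main} applies for $\alpha\leq m_0/|M|$.
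\end{proof}

\end{document}
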